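\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{construction}[theo]{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title[Rational homotopy types of closed orbifolds]{The rational homotopy types and Pontryagin classes of closed orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the orbifold version of the realization problem of Sullivan and Barge. Every simply connected rational Poincar\'e space of dimension $4k$, with any fundamental class and any Pontryagin classes, is realized by a closed smooth orbifold with isolated cyclic singularities. For $k\geq2$ we also determine exactly which primes have to divide the orders of the local groups. They are the primes at which the intersection form or the Pontryagin numbers fail to be integral, together with the prime $2$ if the signature formula fails modulo $8$ in a suitable sense. The proof combines rational surgery, the vanishing of Tate spectra and Washington's theorem on class numbers of cyclotomic fields.
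\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A basic problem of rational homotopy theory is to recognize which spaces with Poincar\'e duality come from geometry. Let $X$ be a simply connected rational space whose cohomology satisfies Poincar\'e duality with respect to a class $\mu\in H_n(X;\Q)$, and let us choose classes $p_i\in H^{4i}(X;\Q)$. Sullivan \cite[Theorem~13.2]{Sul} and Barge \cite{Ba} determined when such data come from a closed smooth manifold. If $n\geq5$ is not divisible by $4$, then $X$ and the classes $p_i$ are always realized. If $n=4k\geq8$, then $(X,\mu,p)$ is realized if and only if:

\begin{enumerate}[(1)]
\item the cup product form $b$ on $H^{2k}(X;\Q)$ is a sum of forms $\form{\pm1}$;
\item the numbers $\langle p_{i_1}\cdots p_{i_r},\mu\rangle$ are the Pontryagin numbers of a closed oriented manifold;
\item the $L$-genus computed from these numbers is the signature of $b$.
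\end{enumerate}

Closed oriented orbifolds also satisfy rational Poincar\'e duality \cite{Sa} and have rational Pontryagin classes, but they can violate each of (1), (2) and (3). This raises two questions.

\begin{enumerate}[(i)]
\item Which data $(X,\mu,p)$ are realized by closed orbifolds?
\item Which primes have to occur in the orders of the local groups of a realization?
\end{enumerate}

We answer (i) in every dimension $4k$, and (ii) in every dimension $4k\geq8$. Let us call an odd prime $\ell$ \emph{good} for $(X,\mu,p)$ if $b$ has a unimodular lattice over $\Z_{(\ell)}$ and the numbers in (2) are a $\Z_{(\ell)}$-linear combination of those of manifolds. For $\ell=2$ we require in addition that the $L$-genus is congruent modulo $8$ to the square of a characteristic vector of that lattice. The other primes are called \emph{bad}, and there are finitely many of them. Given a set $\Sigma$ of primes, a \emph{$\Sigma$-orbifold} is an orbifold whose local groups have orders divisible only by primes in $\Sigma$.

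\medskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm-A}). \emph{Let $n=4k\geq8$ and let $\Sigma$ be a non-empty set of primes. Then $(X,\mu,p)$ is realized by a closed $\Sigma$-orbifold if and only if $\Sigma$ contains all the bad primes. In that case the singularities can be chosen isolated and cyclic, with simply connected complement.}

\medskip
\noindent\textbf{Theorem B} (Theorem~\ref{thm-B}). \emph{In every dimension $n=4k\geq4$, all data $(X,\mu,p)$ are realized by closed orbifolds with isolated cyclic singularities.}

\medskip
Together with the classical theorem, this shows that Poincar\'e duality is the only restriction on the rational homotopy type of a closed orbifold with simply connected underlying space and an orientation. For example, orbifolds with cohomology ring $\Q[x]/(x^3)$ exist in every dimension $4k$, whereas the only dimensions up to $512$ in which there is such a simply connected manifold are $4$, $8$, $16$, $32$, $128$ and $256$ \cite{Su,KS}.

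The proof has three parts.

\begin{itemize}
\item In Section~\ref{sec-nec} we show that a closed oriented $\Sigma$-orbifold, with arbitrary singularities, receives a normal map from a manifold whose degree is a product of primes in $\Sigma$. It follows that the primes outside $\Sigma$ are good.
\item In Sections~\ref{sec-cyc}--\ref{sec-group} we show that there is no further relation between the Pontryagin numbers and the Witt class of the intersection form. The delicate point is to exclude congruences for the signature modulo the primes outside $\Sigma$. We reduce it to a statement on Dedekind sums, which follows from a theorem of Washington.
\item In Section~\ref{sec-surg} we start from an orbifold with the correct invariants and reach the homotopy type of $X$ by surgery on its regular part.
\end{itemize}

The earlier work that is closest to ours, as far as we know, is the following.

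\begin{enumerate}[(a)]
\item Sullivan \cite{Sul} also realizes data by manifolds with one singular point. That point is a cone over a rational homology sphere and need not be a quotient singularity. Section~\ref{sec-surg} is an adaptation of the argument of Sullivan and Barge; see \cite{Mi} for a detailed account and an almost complex version, and \cite{Av} for rational surgery with boundary.
\item Druschel \cite{Dr} determined the rational cobordism ring of oriented orbifolds. The conditions in Theorem~A are integrality conditions, so they are not visible there.
\item The failure of (3) is measured by Kawasaki's signature theorem \cite{Ka}, whose local terms at isolated cyclic points are Zagier's higher Dedekind sums \cite{Za}. Our congruence modulo $8$ is in the spirit of the classical congruence between Dedekind sums and Jacobi symbols \cite{RG}, and of the work of Alexander, Hamrick and Vick on maps of odd prime order \cite{AHV}.
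\item The idea of deriving duality for orbifolds from the vanishing of Tate spectra is used by Cheng \cite{Ch} for Morava $K$-theory.
\end{enumerate}

We do not answer (ii) in dimension $4$. There our conditions are still necessary, but the surgery argument is not available. We also leave open the case where $X$ is not simply connected.

\section{Reduced orbifolds and their rational invariants}
All our orbifolds are smooth, reduced (i.e.\ effective) and oriented. Given a set $\Sigma$ of primes, we write $R\subseteq\Q$ for the ring obtained from $\Z$ by inverting them. Thus $Y$ is a $\Sigma$-orbifold if the orders of its local groups are invertible in $R$.

We use the following standard facts (see \cite[Chapters~1 and~2]{ALR}). Let $Y$ be a closed $\Sigma$-orbifold of dimension $n\geq2$. Its oriented orthonormal frame bundle $P$ is a closed manifold. The group $K:=SO(n)$ acts on $P$ with the local groups as stabilizers, and the underlying space $|Y|=P/K$ is a compact polyhedron. The Borel construction $BY:=P_{hK}$ carries the tangent bundle $TY$, induced by $TP/\mathfrak k$, where $\mathfrak k$ is the Lie algebra of $K$. The map $BY\to|Y|$ induces isomorphisms in homology and cohomology with coefficients in any $R$-module. In particular, there are Pontryagin classes $p_i(Y)\in H^{4i}(|Y|;\Q)$. Finally, $|Y|$ is an oriented $R$-homology manifold. Its fundamental class $[Y]$ has multiplicity $1$ at the regular points.

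\begin{defin}
A \emph{datum} of dimension $n$ is a triple $(X,\mu,p)$ consisting of:
\begin{itemize}
\item a simply connected rational CW complex $X$ with $\dim H^*(X;\Q)<\infty$;
\item a class $\mu\in H_n(X;\Q)$ for which $H^*(X;\Q)$ satisfies Poincar\'e duality;
\item classes $p_i\in H^{4i}(X;\Q)$ for $i\geq1$.
\end{itemize}
A closed orbifold $Y$ \emph{realizes} the datum if $|Y|$ is simply connected and there is a rational homology equivalence $f:|Y|\to X$ with $f_*[Y]=\mu$ and $f^*p_i=p_i(Y)$ for all $i$.
\end{defin}

From now on $n=4k$ with $k\geq1$. We set $V:=H_{4k}(BSO;\Q)$; this is the dual of the space of polynomials of degree $4k$ in the Pontryagin classes. The Pontryagin numbers of closed oriented manifolds form a lattice $\Lambda\subset V$ of full rank, and we write $\Lambda_{(\ell)}:=\Lambda\otimes\Z_{(\ell)}$. The $L$-genus is a linear map $\LL:V\to\Q$ with $\LL(\Lambda)=\Z$.

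Next we recall some facts on Witt groups of symmetric bilinear forms from \cite[Chapter~IV]{MH}. For each prime $\ell$ there is a residue homomorphism $\partial_\ell:W(\Q)\to W(\F_\ell)$, with $\partial_\ell\form u=0$ and $\partial_\ell\form{\ell u}=\form{\bar u}$ for every $\ell$-adic unit $u$. It factors through $W(\Q_\ell)$, and it vanishes on a form if and only if the form has a unimodular lattice over $\Z_{(\ell)}$. The sequence
\begin{equation}\label{eq-witt}
0\longrightarrow\Z\form1\longrightarrow W(\Q)\xrightarrow{(\partial_\ell)}\bigoplus_\ell W(\F_\ell)\longrightarrow0
\end{equation}
is exact and is split by the signature $\sigma$. The group $W(\F_\ell)$ is killed by $4$, and its classes of even rank are killed by $2$. Hence
\begin{equation}\label{eq-four}
4w=4\sigma(w)\form1\qquad\text{for all }w\in W(\Q).
\end{equation}

\begin{construction}
Let $A$ be a unimodular lattice over $\Z_2$. Choose a characteristic vector $v\in A$, so that $v\cdot x\equiv x\cdot x\pmod2$ for all $x$, and set
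\[t(A):=v\cdot v\in\Z/8.\]
This does not depend on $v$, since $(v+2x)^2=v^2+4(v\cdot x+x^2)$, and it is additive. If $A$ has a direct summand $N=N^\perp$, then $v\in N+2A$, so we may take $v\in N$ and $t(A)=0$. Hence $t$ is defined on $W(\Z_2)$, which injects into $W(\Q_2)$ by \cite[\S~IV.3]{MH}. We obtain a homomorphism $t:\ker\partial_2\to\Z/8$ that depends only on the Witt class over $\Q_2$, with $t(\form u)=u$ for odd $u$. It is known as the \emph{oddity}.
\end{construction}

\begin{defin}
For a closed orbifold $Y$ of dimension $4k$ we set
\[\inv(Y):=(z(Y),w(Y))\in V\oplus W(\Q),\]
where $z(Y)$ is given by the Pontryagin numbers and $w(Y)$ is the class of the cup product form on $H^{2k}(|Y|;\Q)$. We define $\inv(X,\mu,p)$ in the same way.
\end{defin}

The invariant $\inv$ is additive under disjoint union and changes sign with the orientation. It vanishes on boundaries of compact orbifolds, by the usual argument with rational Lefschetz duality. For a manifold $M$ we have $w(M)=\LL(z(M))\form1$, by \eqref{eq-witt} and the signature theorem.

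\begin{defin}\label{def-good}
A prime $\ell$ is \emph{good} for $(z,w)\in V\oplus W(\Q)$ if:
\begin{enumerate}[({G}1)]
\item $\partial_\ell w=0$;
\item $z\in\Lambda_{(\ell)}$;
\item in the case $\ell=2$, also $\LL(z)\equiv t(w)\pmod{8\Z_{(2)}}$.
\end{enumerate}
Both sides of (G3) are defined once (G1) and (G2) hold. A prime that is not good is \emph{bad}. The good and bad primes of a datum are those of its invariant.
\end{defin}

\section{The primes that do not divide the isotropy}\label{sec-nec}
In this section the singularities are arbitrary.

\begin{prop}\label{prop-normal}
Let $Y$ be a closed connected $\Sigma$-orbifold of dimension $n$. Then there are a closed oriented $n$-manifold $M$ and a map $g:M\to BY$ such that $g^*TY$ is stably isomorphic to $TM$ and the degree of $M\to|Y|$ is the square of an integer that is invertible in $R$.
\end{prop}

\begin{proof}
Let $E$ be a spectrum whose homotopy groups are $R$-modules, with the trivial action of $K$. Consider the norm map \cite{GM}
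\begin{equation}\label{eq-norm}
\big(S^{\mathfrak k}\wedge F(P_+,E)\big)_{hK}\longrightarrow F(P_+,E)^{hK}=F(BY_+,E),
\end{equation}
which is natural in $E$. Its cofibre is the $K$-equivariant Tate cohomology spectrum of $P$ with coefficients in $E$. By \cite{Il}, $P$ is a finite $K$-CW complex with cells $K/\Gamma\times D^j$, where $\Gamma$ is a local group of $Y$. The Tate cohomology spectrum of $K/\Gamma$ is $E^{t\Gamma}$, and this vanishes because $|\Gamma|$ is invertible in $R$. By induction on the cells, \eqref{eq-norm} is an equivalence.

By equivariant Atiyah duality, $F(P_+,E)\simeq P^{-TP}\wedge E$. So the source of \eqref{eq-norm} is $BY^{-TY}\wedge E$. Taking for $E$ the localized sphere spectrum $\mathbb S_R$ and the Eilenberg--MacLane spectrum $HR$, we get isomorphisms
\[\pi_0(BY^{-TY})\otimes R\cong\pi_0F(BY_+,\mathbb S_R),\qquad H_n(BY;R)\cong H^0(BY;R),\]
which are compatible with the map $\mathbb S_R\to HR$. The unit of $\pi_0F(BY_+,\mathbb S_R)$ maps to a generator of $H^0(BY;R)$. Hence some element of $\pi_0(BY^{-TY})\otimes R$ has as Hurewicz image a generator of $H_n(BY;R)=R[Y]$.

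We clear denominators, adjust the sign and apply the Pontryagin--Thom construction. This gives a map $M\to BY$ with the required bundle isomorphism, whose degree $d>0$ is invertible in $R$. The disjoint union of $d$ copies of it has degree $d^2$.
\end{proof}

\begin{theo}\label{thm-nec}
If $Y$ is a closed $\Sigma$-orbifold of dimension $4k$, then every prime $\ell\notin\Sigma$ is good for $\inv(Y)$.
\end{theo}

\begin{proof}
We may assume that $Y$ is connected. Condition (G1) follows from Poincar\'e duality over $R\subseteq\Z_{(\ell)}$. Let $g:M\to BY$ be as in Proposition~\ref{prop-normal}, of degree $d^2$. Then $z(M)=d^2z(Y)$, which gives (G2).

Suppose that $2\notin\Sigma$, so that $d$ is odd, and use coefficients in $\Z_{(2)}$. The map
\[y\longmapsto g_*(g^*y\cap[M])=d^2\,y\cap[Y]\]
is an isomorphism $H^{2k}(BY)\to H_{2k}(BY)$. Therefore $g^*$ is injective and there is an orthogonal decomposition
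\[H^{2k}(M)=g^*H^{2k}(BY)\oplus J,\qquad J:=\{x:\ g_*(x\cap[M])=0\}.\]
Modulo torsion, both summands are unimodular lattices. The first is isometric to the lattice of $Y$, because the degree is the square of a unit.

The Wu class $v_{2k}(M)$ is a polynomial in the Stiefel--Whitney classes, so it equals $g^*v'$ for some $v'\in H^{2k}(BY;\F_2)$. For $x\in J$ we obtain
\[\langle x^2,[M]\rangle\equiv\langle g^*v'\cup x,[M]\rangle=\langle v',g_*(x\cap[M])\rangle=0\pmod2.\]
So $0$ is a characteristic vector of the second summand, and
\[t(w(Y))=t(w(M))\equiv\LL(z(M))=d^2\LL(z(Y))\equiv\LL(z(Y))\pmod8.\qedhere\]
\end{proof}

\section{Isolated cyclic singularities}\label{sec-cyc}
\begin{defin}
We denote by $G_\Sigma\subseteq V\oplus W(\Q)$ the set of invariants of closed, possibly disconnected, $\Sigma$-orbifolds of dimension $4k$ whose singular points are isolated and have cyclic local groups. We denote by $H_\Sigma$ the set of elements for which all primes outside $\Sigma$ are good.
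\end{defin}

Both sets are subgroups, and $G_\Sigma\subseteq H_\Sigma$ by Theorem~\ref{thm-nec}. In this section we compute the two projections of $G_\Sigma$.

\begin{construction}
Let $m\geq1$ and let $a=(a_1,\dots,a_{2k})$ be integers prime to $m$. The group of $m$-th roots of unity acts on the unit ball of $\mathbb C^{2k}$ with weights $a$. We call the quotient the \emph{cone of type $(m;a)$}.

Its boundary is a lens space, and this lens space bounds a compact oriented manifold. Indeed, we may choose the $a_i$ odd without changing them modulo $m$. Then the lens space is a double cover of the one of type $(2m;a)$, so its Stiefel--Whitney numbers vanish. Its dimension is odd, so it is an oriented boundary by \cite{Wal}. We glue such a manifold to the cone and call the resulting closed orbifold $Y(m;a)$.
\end{construction}

\begin{lem}\label{lem-add}
Let $Y$ be a closed orbifold whose singular points are isolated, of types $(m_j;a^j)$. Then $\inv(Y)-\sum_j\inv(Y(m_j;a^j))$ is the invariant of a manifold.
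\end{lem}

\begin{proof}
Write $Y=N\cup C$, where $C$ is the union of the cones, and write $\coprod_jY(m_j;a^j)=C\cup(-W)$. Glue $(N\cup W)\times[0,1]$ and $(C\cup(-W))\times[0,1]$ along $W\times\{1\}$. The result is a cobordism between $Y$ and the disjoint union of $C\cup(-W)$ and the manifold $N\cup W$.
\end{proof}

We apply this to the weighted projective space $\PP(a_0,\dots,a_{2k})$ with pairwise coprime positive weights. It is smooth away from its coordinate points. The $i$-th coordinate point has order $a_i$, and its weights are the remaining $a_j$. The rational cohomology is $\Q[x]/(x^{2k+1})$, and we have
\begin{equation}\label{eq-wps}
\langle x^{2k},[\PP]\rangle=\frac1{a_0\cdots a_{2k}},\qquad p(\PP)=\prod_i(1+a_i^2x^2),\qquad w(\PP)=\form{a_0\cdots a_{2k}}.
\end{equation}

\begin{lem}\label{lem-z}
The projection of $G_\Sigma$ to $V$ is $\Lambda\otimes R$.
\end{lem}

\begin{proof}
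The projection contains $\Lambda$, and it is contained in $\Lambda\otimes R$ by Theorem~\ref{thm-nec}. So it suffices to show that it contains $\Lambda[1/\ell]$ for each $\ell\in\Sigma$.

Let $a=(a_1,\dots,a_{2k})$ be distinct primes different from $\ell$. We regard a polynomial $\varphi$ in the Pontryagin classes as a symmetric polynomial in $2k+1$ variables, by replacing $p_i$ with the $i$-th elementary symmetric function. Define $v(a)\in V$ by
\[v(a)(\varphi):=\frac{\varphi(0,a_1^2,\dots,a_{2k}^2)}{a_1\cdots a_{2k}}.\]
The vectors $v(a)$ span $V$. Indeed, the tuples $a$ are Zariski dense, and the first $k$ elementary symmetric functions in $2k$ variables are algebraically independent.

By \eqref{eq-wps} there are $v_1,\dots,v_k\in V$, depending on $a$ but not on $e$, such that
\[z(\PP(\ell^e,a_1,\dots,a_{2k}))=\ell^{-e}v(a)+\sum_{j=1}^k\ell^{(2j-1)e}v_j.\]
For large $e$ the last sum lies in $\Lambda_{(\ell)}$. Now apply Lemma~\ref{lem-add}. By Theorem~\ref{thm-nec}, the points of orders $a_1,\dots,a_{2k}$ contribute elements of $\Lambda_{(\ell)}$. Hence
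\[z(Y(\ell^e;a))\equiv\ell^{-e}v(a)\pmod{\Lambda_{(\ell)}}\qquad\text{for all large }e.\]
As $e$ varies, these classes generate the image of $\Z[1/\ell]\,v(a)$ in $V/\Lambda_{(\ell)}$. This is also the image of $\Q\,v(a)$, because $\Q=\Z[1/\ell]+\ell^j\Z_{(\ell)}$ for every $j$. So, as $a$ varies too, they generate $V/\Lambda_{(\ell)}$.

Finally, $z(Y(\ell^e;a))\in\Lambda[1/\ell]$ by Theorem~\ref{thm-nec}, and the map $\Lambda[1/\ell]/\Lambda\to V/\Lambda_{(\ell)}$ is an isomorphism. So these elements and $\Lambda$ generate $\Lambda[1/\ell]$.
\end{proof}

\begin{lem}\label{lem-w}
The projection of $G_\Sigma$ to $W(\Q)$ is the group of all $w$ such that $\partial_\ell w=0$ for $\ell\notin\Sigma$.
\end{lem}

\begin{proof}
The projection is contained in that group by Theorem~\ref{thm-nec}, and it contains $\form1=w(\mathbb{CP}^{2k})$. Let $\ell\in\Sigma$ and let $u>0$ be prime to $\ell$. By \eqref{eq-wps}, the form of $\PP(\ell,u,1,\dots,1)$ has residue $\form{\bar u}$ at $\ell$. By Lemma~\ref{lem-add} and Theorem~\ref{thm-nec}, the form of $Y(\ell;u,1,\dots,1)$ has the same residue at $\ell$, and residue $0$ at all other primes. The classes $\form{\bar u}$ generate $W(\F_\ell)$, so we conclude by \eqref{eq-witt}.
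\end{proof}

\section{Signature defects and Dedekind sums}
We define the \emph{defect} homomorphism
\[\delta:V\oplus W(\Q)\longrightarrow\Q,\qquad\delta(z,w):=\sigma(w)-\LL(z).\]
It vanishes on the invariants of manifolds. We need two known results.

\begin{theo}[Kawasaki \cite{Ka}, in the case of one isolated cyclic point]\label{thm-kaw}
Set $u_j(\zeta):=(\zeta^j+1)/(\zeta^j-1)$. Then
\[\delta(\inv Y(m;a))=\frac1m\sum_{\zeta^m=1,\ \zeta\neq1}u_{a_1}(\zeta)\cdots u_{a_{2k}}(\zeta).\]
\end{theo}

\begin{theo}[Washington \cite{W1}]\label{thm-wash}
Let $q$ and $\ell$ be distinct primes. Then the power of $\ell$ dividing the class number of the $q^e$-th cyclotomic field is bounded as $e\to\infty$.
\end{theo}

Let $(\!(x)\!):=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $(\!(x)\!):=0$ for $x\in\Z$. For $c$ prime to $m$, the Dedekind sum is
\begin{equation}\label{eq-ded}
s(c,m):=\sum_{j\bmod m}\Big(\!\!\Big(\frac jm\Big)\!\!\Big)\Big(\!\!\Big(\frac{cj}m\Big)\!\!\Big)=-\frac1{4m}\sum_{\zeta^m=1,\ \zeta\neq1}u_1(\zeta)u_c(\zeta).
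\end{equation}
The second equality is the classical cotangent formula \cite{RG}.

\begin{lem}\label{lem-ded}
Let $q$ and $\ell$ be distinct odd primes. Then there are a power $m$ of $q$ and an integer $c$ prime to $q$ such that $s(c,m)$ is an $\ell$-adic unit.
\end{lem}

\begin{proof}
Extend the $\ell$-adic valuation to a valuation $\operatorname{ord}$ of $\overline\Q$. For an odd primitive Dirichlet character $\chi$ whose conductor $m$ is a power of $q$, consider the generalized Bernoulli number
\[B_{1,\chi}=\sum_{j\bmod m}\chi(j)\,(\!(j/m)\!).\]
Clearly $\operatorname{ord}B_{1,\chi}\geq0$. The relative class number of the $q^e$-th cyclotomic field divides its class number. By \cite[Theorem~4.17]{W2} it equals $2q^e\prod_\chi(-\frac12B_{1,\chi})$, where $\chi$ ranges over the odd primitive characters of conductor dividing $q^e$. So Theorem~\ref{thm-wash} implies that $\operatorname{ord}B_{1,\chi}=0$ for all but finitely many $\chi$. We choose $\chi$, of conductor $m$, such that $B_{1,\chi}$ and $B_{1,\bar\chi}$ both have valuation $0$.

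For every $j$ we have
\[\sum_{c\in(\Z/m)^\times}\bar\chi(c)\,(\!(cj/m)\!)=\chi(j)B_{1,\bar\chi}.\]
If $q\nmid j$, this is a change of variable. If $q\mid j$, then $(\!(cj/m)\!)$ depends only on $c$ modulo $m/q$, so both sides vanish because $\chi$ is primitive. It follows that
\[\sum_{c\in(\Z/m)^\times}\bar\chi(c)\,s(c,m)=B_{1,\chi}B_{1,\bar\chi}.\]
All the numbers $s(c,m)$ lie in $\Z_{(\ell)}$, and the right hand side has valuation $0$. So one of them is a unit.
\end{proof}

\begin{prop}\label{prop-defect}
Let $q\in\Sigma$ and let $\ell\neq q$ be an odd prime. Then $\delta(G_\Sigma)$ contains an $\ell$-adic unit.
\end{prop}

\begin{proof}
If $q=2$, Theorem~\ref{thm-kaw} gives $\delta(\inv Y(4;1,\dots,1))=(-1)^k/2$.

Suppose that $q$ is odd, and take $m$ and $c$ from Lemma~\ref{lem-ded}. A direct computation gives $2u_1u_2-u_1^2=1$, so
\[u_1u_c=u_1u_c\,(2u_1u_2-u_1^2)^{k-1}.\]
The right hand side is an integral combination of products of $2k$ factors taken from $u_1$, $u_2$ and $u_c$. The weights $1$, $2$ and $c$ are prime to $m$. Hence $-4s(c,m)\in\delta(G_\Sigma)$, by \eqref{eq-ded} and Theorem~\ref{thm-kaw}.
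\end{proof}

\section{The group of invariants of $\Sigma$-orbifolds}\label{sec-group}
We can now show that Theorem~\ref{thm-nec} lists all the relations.

\begin{theo}\label{thm-group}
If $k\geq1$ and $\Sigma$ is non-empty, then $G_\Sigma=H_\Sigma$.
\end{theo}

\begin{proof}
Fix $q\in\Sigma$ and set $Q:=H_\Sigma/G_\Sigma$.

\smallskip
\emph{Step 1: $Q$ has finite exponent.} By Proposition~\ref{prop-defect} there is $g=(z,w)\in G_\Sigma$ with $\delta(g)\neq0$. Choose a positive multiple $j$ of $4$ such that $jz=z(M)$ for a manifold $M$. By \eqref{eq-four},
\[jg-\inv(M)=(0,\,j\delta(g)\form1).\]
So $(0,N\form1)\in G_\Sigma$ for some integer $N>0$. By Lemma~\ref{lem-z}, every element of $Q$ has a representative of the form $(0,w')$. By \eqref{eq-four} again, $4N$ kills $Q$.

\smallskip
\emph{Step 2: reduction to an ideal of $R$.} Set
\[D:=\{z:\ (z,0)\in H_\Sigma\},\qquad D':=\{z:\ (z,0)\in G_\Sigma\}.\]
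By Lemma~\ref{lem-w} we have $Q\cong D/D'$. By Definition~\ref{def-good},
\[D=\{z\in\Lambda\otimes R:\ \LL(z)\in8R\},\]
where $8R=R$ if $2\in\Sigma$. Thus $D$ is an $R$-module. By Step~1 we have $4N\cdot D\subseteq D'$. Since $\Z\to R/4NR$ is surjective, $D'$ is an $R$-submodule of $D$.

Manifolds of signature $0$ show that $D'$ contains $\Lambda\cap\ker\LL$. Hence it contains $D\cap\ker\LL$, and
\[Q\cong8R/\LL(D').\]
Here $\frac18\LL(D')$ is a non-zero ideal of $R$. So it remains to find, for each prime $\ell\notin\Sigma$, an element $g\in G_\Sigma$ with trivial Witt class such that $\delta(g)/8$ is an $\ell$-adic unit.

\smallskip
\emph{Step 3: odd primes $\ell\notin\Sigma$.} By Proposition~\ref{prop-defect} there is $g_0=(z,w)\in G_\Sigma$ such that $\delta(g_0)$ is an $\ell$-adic unit. Set
\[g:=4g_0-4\sigma(w)\inv(\mathbb{CP}^{2k}).\]
Its Witt class is trivial by \eqref{eq-four}, and $\delta(g)=4\delta(g_0)$.

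\smallskip
\emph{Step 4: the prime $2$, if $2\notin\Sigma$.} Now $q$ is odd. Let $\nu$ be the norm form of the quaternion algebra over $\Q$ that is ramified exactly at $q$ and $\infty$. It is positive definite of rank $4$, its determinant is a square, and it is hyperbolic over $\Q_\ell$ for every prime $\ell\neq q$. Set $w:=\nu-4\form1$. Then
\[\sigma(w)=0,\qquad t(w)=4,\qquad\partial_\ell w=0\quad\text{for }\ell\neq q.\]
Since the determinant is a square, $\partial_qw$ has even rank. So $2w=0$ by \eqref{eq-witt}.

By Lemma~\ref{lem-w} there is $g_0=(z,w)\in G_\Sigma$, and Theorem~\ref{thm-nec} gives $\LL(z)\equiv4\pmod8$. Hence $g:=2g_0$ has trivial Witt class, and $\delta(g)\equiv8\pmod{16\Z_{(2)}}$.
\end{proof}

\section{Rational surgery away from the singular points}\label{sec-surg}
In this section we fix a datum $(X,\mu,p)$ of dimension $n=4k\geq8$, with cup product form $b$. We also fix a closed orbifold $Y_0$ with isolated singularities such that
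\[\inv(Y_0)=\inv(X,\mu,p)=:(z,[b]).\]
We write $Y_0=N_0\cup C$, where $C$ is a disjoint union of cones around the singular points.

\begin{construction}
The rationalization $BSO_\Q$ is the product of the spaces $K(\Q,4i)$, so the classes $p_i$ define a map $X\to BSO_\Q$. Let $B$ be the homotopy pullback of this map and of $BSO\to BSO_\Q$. Let $\theta:B\to BSO$ be the projection, which we take to be a fibration.

The fibre $\Phi$ of $\theta$ is the homotopy fibre of $X\to BSO_\Q$. It is a simply connected rational space, since $\pi_2(BSO_\Q)=0$. Thus $B$ is simply connected. The projection $B\to X$ is a rational equivalence, and we use it to identify $H_*(B;\Q)$ with $H_*(X;\Q)$. Then $\theta_*\mu=z$.

A \emph{$B$-structure} on an orbifold $Y$ is a lift to $B$ of the map $BY\to BSO$ that classifies the stable tangent bundle. Since $BY\to|Y|$ is a rational homology equivalence, the resulting map $BY\to X$ factors up to homotopy through a map $f:|Y|\to X$. By construction, $f^*p_i=p_i(Y)$ for all $i$.
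\end{construction}

\begin{lem}\label{lem-degree}
There is a closed orbifold $Y=N\cup C$, where $N$ is a manifold, with a $B$-structure such that $f_*[Y]=\mu$ and $w(Y)=[b]$.
\end{lem}

\begin{proof}
Let $\Omega_j(\theta)$ be the bordism group of compact oriented $j$-manifolds with a $B$-structure on the boundary. By the Pontryagin--Thom theorem \cite[Chapter~II]{St}, it is the $j$-th homotopy group of the cofibre of the map of Thom spectra induced by $\theta$. This cofibre has homology $H_*(BSO,B;\Z)$. These groups are uniquely divisible, because $\Phi$ is acyclic modulo every prime. So the cofibre is a rational spectrum, and the fundamental class gives an isomorphism
\begin{equation}\label{eq-rel}
\Omega_j(\theta)\cong H_j(BSO,B;\Q).
\end{equation}

The space $BC$ is homotopy equivalent to a disjoint union of classifying spaces of finite groups. Since $\Phi$ is rational, the obstructions to a $B$-structure on $C$ vanish. We choose one and restrict it to $\partial N_0$, so that $N_0$ defines a class in $\Omega_n(\theta)$.

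By excision, the fundamental class of $(N_0,\partial N_0)$ corresponds to the image of $[Y_0]$ in $H_n(BY_0,BC;\Q)$. So \eqref{eq-rel} sends the class of $N_0$ to the image of $z(Y_0)\in H_n(BSO;\Q)$. That image is zero, because $z(Y_0)=\theta_*\mu$. Therefore $\partial N_0$ bounds a manifold $N_1$ with a $B$-structure extending the given one, such that $N_0\cup(-N_1)$ is an oriented boundary. Then $Y_1:=N_1\cup C$ has a $B$-structure and is cobordant to $Y_0$.

Let $\mu_1\in H_n(B;\Q)$ be the image of $[Y_1]$. Then $\theta_*(\mu-\mu_1)=z-z(Y_1)=0$, so $\mu-\mu_1$ is the boundary of a class in $H_{n+1}(BSO,B;\Q)$. By \eqref{eq-rel}, it is the fundamental class of a closed manifold $M$ with a $B$-structure that is an oriented boundary. We take $Y:=Y_1\sqcup M$.
\end{proof}

\begin{prop}\label{prop-surg}
The datum is realized by an orbifold $N\cup C$, where $N$ is a simply connected manifold.
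\end{prop}

\begin{proof}
We start from the orbifold of Lemma~\ref{lem-degree} and perform surgeries in the interior of $N$. We use the following standard facts (see \cite{Mil} and \cite[\S~3]{Kr}). An embedded sphere $S^j\subset N$, together with a null-homotopy of its image in $B$, has a stable normal framing. If this comes from an actual framing, then the $B$-structure extends over the trace of the surgery. For $j<2k$, every element of $\pi_{j+1}(B,N)$ can be used in this way. Such surgeries change neither $f_*[Y]$ nor $w(Y)$.

Since $B$ is simply connected, we first make $N$ connected and simply connected. Then $|Y|$ is simply connected too. The later surgeries, on spheres of dimension between $2$ and $2k$, preserve this.

From now on all homology is rational. The links of the singular points are rational homology spheres, so $H_j(N)=H_j(|Y|)$ for $j\leq n-2$. Since $f_*[Y]=\mu$, Poincar\'e duality in $X$ shows that $f^*$ is injective, hence that $f_*$ is surjective. Let $J_j$ be the kernel of $f_*$ in degree $j$.

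Suppose that $2\leq j\leq2k$ and that $J_i=0$ for $i<j$. Then $H_i(B,N)=0$ for $i\leq j$. Since $j+1\leq n-2$, we also have $H_{j+1}(B,N)\cong J_j$. The rational relative Hurewicz theorem gives
\begin{equation}\label{eq-hur}
\pi_{j+1}(B,N)\otimes\Q\cong J_j.
\end{equation}
If $j<2k$ and $0\neq x\in J_j$, then surgery on a non-zero multiple of $x$ replaces $J_j$ by $J_j/\Q x$, and does not change the homology in lower degrees. After finitely many steps we have $J_j=0$ for all $j<2k$.

The space $J_{2k}$ is the orthogonal complement of the Poincar\'e dual of $f^*H^{2k}(X)$, on which the intersection form is $b$. So the form on $J_{2k}$ is non-degenerate, with Witt class $w(Y)-[b]=0$. If $J_{2k}\neq0$, it therefore contains an element $x\neq0$ with $x\cdot x=0$.

By \eqref{eq-hur} we may assume that $x$ is represented by a sphere with a null-homotopy in $B$. Since $N$ is simply connected and $2k>2$, the Whitney trick allows us to embed this sphere. The obstruction to realizing its stable normal framing by an actual framing lies in $\pi_{2k}(SO/SO(2k))\cong\Z$, and is detected by the Euler number of the normal bundle. That number is $x\cdot x=0$, so the surgery can be performed.

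Some class has non-zero intersection with $x$. Hence the surgery replaces $H_{2k}(|Y|)$ by $x^\perp/\Q x$, and does not change the homology in lower degrees. So $\dim J_{2k}$ drops by $2$, and after finitely many steps $J_{2k}=0$. Now $f_*$ is surjective, and it is bijective in degrees at most $2k$. By Poincar\'e duality on both sides, it is bijective in all degrees.
\end{proof}

\section{The realization theorems}
\begin{theo}\label{thm-A}
Let $(X,\mu,p)$ be a datum of dimension $4k\geq8$ and let $\Sigma$ be a non-empty set of primes. Then the following are equivalent:
\begin{enumerate}[(a)]
\item the datum is realized by a closed $\Sigma$-orbifold;
\item it is realized by a closed $\Sigma$-orbifold with isolated cyclic singularities and simply connected regular part;
\item $\Sigma$ contains every bad prime of the datum.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{thm-nec}. If (c) holds, then $\inv(X,\mu,p)\in H_\Sigma$. By Theorem~\ref{thm-group}, it is the invariant of a closed $\Sigma$-orbifold with isolated cyclic singularities. Proposition~\ref{prop-surg} then gives (b).
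\end{proof}

\begin{theo}\label{thm-B}
Every datum of dimension $4k\geq4$ is realized by a closed orbifold with isolated cyclic singularities.
\end{theo}

\begin{proof}
For $k\geq2$ we apply Theorem~\ref{thm-A} to the set of all primes.

Let $k=1$. Simply connected rational Poincar\'e spaces of dimension $4$ are formal \cite{NM}, so every isomorphism between their cohomology rings is induced by a rational equivalence. It therefore suffices to construct an orbifold with simply connected underlying space, with a given form and a given number $\langle p_1,[Y]\rangle$.

The form is a sum of forms $\form{\pm a}$ with $a$ a positive integer. So it is realized by a connected sum of $S^4$ with copies of $\pm\PP(1,1,a)$, taken at regular points. It remains to adjust $p_1$.

For $m\geq2$, the lens space $L(m^2,m-1)$ bounds a rational homology ball whose fundamental group is generated by that of the boundary \cite[\S~2]{FS}. Adding the cone, we get an orbifold $Z_m$ whose underlying space is a simply connected rational homology sphere. By Theorem~\ref{thm-kaw} and \eqref{eq-ded}, its Pontryagin number is $\pm12\,s(m-1,m^2)$. We have $12\,s(1,r)=(r-1)(r-2)/r$, and the reciprocity law \cite{RG} states that
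\[12\,s(c,r)+12\,s(r,c)=-3+\frac cr+\frac rc+\frac1{cr}.\]
Since $m^2\equiv1\pmod{m-1}$, these formulas give $12\,s(m-1,m^2)=2(1-m^{-2})$.

At every prime, these numbers have arbitrarily negative valuation, so they generate the additive group $\Q$. Hence connected sums with copies of $\pm Z_m$ change the Pontryagin number by any rational amount, without changing the form.
\end{proof}

We end with three consequences of Theorem~\ref{thm-A}.

\begin{cor}
Let $k\geq2$.
\begin{enumerate}[(i)]
\item Let $Y$ be a closed $\Sigma$-orbifold of dimension $4k$ with $|Y|$ simply connected. Then some closed $\Sigma$-orbifold with isolated cyclic singularities has the same rational homotopy type, fundamental class and Pontryagin classes.
\item There is a closed simply connected orbifold of dimension $4k$ with cohomology ring $\Q[x]/(x^3)$ and vanishing Pontryagin classes, whose singular points are isolated and have cyclic $2$-groups as local groups.
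\item Let $X$ be a simply connected rational Poincar\'e space of dimension $4k$ whose form is $E_8\otimes\Q$ with respect to $\mu$. Then $(X,\mu,0)$ is not realized by a manifold, but it is realized by a $\{q\}$-orbifold for every prime $q$.
\end{enumerate}
\end{cor}

\begin{proof}
Claim (i) is trivial if $\Sigma$ is empty. Otherwise it is the implication from (a) to (b).

For (ii), take the formal rational space with the given cohomology, with $b=\form1$ and $p=0$. Every odd prime is good, so we may use $\Sigma=\{2\}$.

In (iii) we have $\LL(z)=0$ and $\sigma(b)=8$, so the signature formula fails. The lattice $E_8$ is even and unimodular, so $t(b)=0$ and there is no bad prime.
\end{proof}

\end{document}
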